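\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\ub}{\bar{u}}
\newcommand{\yd}{y^{\mathrm{D}}}
\newcommand{\nd}{n_{\mathrm{D}}}
\newcommand{\nG}{n_{\mathrm{G}}}

\title{L-space intervals for graph manifolds via connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.~Rasmussen's formula for the L-space interval of a
graph manifold with torus boundary. We regard the manifold as the exterior of a
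connected sum of knots, and obtain the terms of the formula from an additive
invariant of Floer simple knots. The proof uses no foliations, no prior
classification of Seifert fibered L-spaces, and no induction on the graph.
It also corrects the statement in one degenerate case.
\end{abstract}

\maketitle

\section{Introduction}

In 1981, Eisenbud, Hirsch, and Neumann \cite{EHN} turned the existence of
horizontal foliations on Seifert fibered spaces into a question about circle
homeomorphisms. The answer, found by Jankins and Neumann \cite{JN} and completed
by Naimi \cite{Naimi}, is a family of inequalities between sums of floors and
ceilings. The same inequalities were later shown to decide which Seifert fibered
spaces over $S^2$ are L-spaces \cite{LS,RR}, and S.~Rasmussen \cite{R} extended
them to a recursive formula for graph manifolds. We derive her formula from the
K\"unneth formula for knot Floer homology.

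\subsection{Graph manifolds}
For a compact oriented three-manifold $M$ with torus boundary, $\LL(M)$ denotes
its set of L-space filling slopes and $\LL^\circ(M)$ the interior of this set.
One calls $M$ \emph{Floer simple} if $\LL^\circ(M)\neq\emptyset$. For distinct
$a,b\in\Qbar:=\Q\cup\{\infty\}$, let $[[a,b]]$ be the closed arc running upward
from $a$ to $b$, through $\infty$ if necessary. Set
$[[a,a]]:=\Qbar\setminus\{a\}$. A nonempty $\LL(M)$ is either some $[[a,b]]$ or a
single point $\{a\}=\{b\}$, and in both cases we call $a$ and $b$ its left and
right \emph{endpoints}.

Let $Y$ be a graph manifold with torus boundary, other than a solid torus. We
assume $b_1(Y)=1$, since otherwise $\LL(Y)=\emptyset$. The JSJ component
$\hat Y$ containing $\partial Y$ is then Seifert fibered over a punctured $S^2$
or $\mathbb{RP}^2$, with Seifert invariants $\yd_1,\dots,\yd_{\nd}\in\Q$
(integers are allowed). To its other boundary components are attached boundary
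incompressible manifolds $Y_1,\dots,Y_{\nG}$, the \emph{daughters}. We measure
slopes on $\partial\hat Y$ as in \cite{R}, so that the fiber has slope $\infty$;
see Section~\ref{s:sums}. Let $\LL_i\subset\Qbar$ be the image of $\LL(Y_i)$.
When every $\LL_i$ is nonempty, with left and right endpoints $y_{i-}$ and
$y_{i+}$, set
\begin{align*}
y_-&:=\max_{k>0}\,-\frac1k\Big(1+\sum_{i=1}^{\nd}\lfloor \yd_ik\rfloor
   +\sum_{i=1}^{\nG}\big(\lceil y_{i+}k\rceil-1\big)\Big),\\
y_+&:=\min_{k>0}\,-\frac1k\Big(-1+\sum_{i=1}^{\nd}\lceil \yd_ik\rceil
   +\sum_{i=1}^{\nG}\big(\lfloor y_{i-}k\rfloor+1\big)\Big).
\end{align*}
Here $k$ is an integer, and an expression with an infinite summand is $\infty$.

\begin{theorem}[{\cite[Theorems 1.6 and 4.6]{R}}]\label{thm:main}
Suppose $\LL(Y)\neq\emptyset$. Then every $\LL_i$ is nonempty, and
\[
\LL(Y)=\begin{cases}
\Q & \hat Y\text{ has non-orientable base},\\
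[[y_-,y_+]] & \hat Y\text{ has orientable base, }\LL^\circ(Y)\neq\emptyset,\\
\{y_-\}=\{y_+\} & \hat Y\text{ has orientable base, }\LL^\circ(Y)=\emptyset,
\end{cases}
\]
with the following exception.
\begin{itemize}
\item[(E)] If the base is orientable, at least two of the $\LL_i$ have $\infty$
as an endpoint, and only one of $y_\pm$ is infinite, then $\LL(Y)=\{\infty\}$.
\end{itemize}
\end{theorem}

The exception does not appear in \cite{R}, but it is necessary: the equality
$\{y_-\}=\{y_+\}$ fails for the exterior of the granny knot
(Section~\ref{ss:granny}). In every other case the statement is that of \cite{R}.

To apply Theorem~\ref{thm:main}, one must know whether $\LL(Y)$ is empty, a point,
or an interval. This is addressed by a list of eight conditions in
\cite[Proposition 4.7]{R}. We obtain both the theorem and a replacement for the
list from one counting rule.

\begin{theorem}\label{thm:count}
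Let $m$ be the number of daughters with $\infty\notin\LL_i^\circ$.
If $\hat Y$ has orientable base, then
\begin{enumerate}
\item $\infty\in\LL(Y)$ if and only if $\infty\in\LL_i$ for all $i$;
\item a slope $y\in\Q$ lies in $\LL(Y)$ if and only if every $\LL_i$ meets $\Q$
and exactly $m+1$ of the two inequalities $y\ge y_-$, $y\le y_+$ hold.
\end{enumerate}
An inequality with infinite right-hand side counts as true. If $\hat Y$ has
non-orientable base, then $\LL(Y)=\Q$ for $m=0$, and $\LL(Y)=\emptyset$ for $m>0$.
\end{theorem}

\subsection{Connected sums}
The proof in \cite{R} takes the classification of Seifert fibered L-spaces as
given and has two stages. The first establishes a gluing criterion by means of
taut foliations and the work of Boyer and Clay \cite{BC}. The second, and much
longer, attaches the daughters one at a time, in a double induction with many
cases. The general gluing theorem of Hanselman, Rasmussen, and Watson \cite{HRW}
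now supersedes the first stage, but leaves the Seifert classification and the
second stage in place. One can also approach $\LL^\circ(Y)$ by combining
\cite{HRRW} with the computation of foliation slopes in \cite{BC2}, which again
rests on the Jankins--Neumann--Naimi theorem.

We dispense with both the Seifert classification and the second stage. With the
fiber as meridian, $Y$ is the exterior of a connected sum, with one summand for
each Seifert invariant and each daughter. To a Floer simple knot we assign a
\emph{growth function} $u\colon\Z\to\Z$. This function is additive under connected
sum, and a surgery is an L-space precisely when $u\le1$ on exactly one of the
half-lines $k>0$, $k<0$. A Seifert invariant $y$ contributes $\lceil yk\rceil$.
The contribution of a daughter can be complicated, but for $k>0$ subadditivity
lets us replace it by $\lfloor y_{i-}k\rfloor+1$. These are the summands of $y_+$,
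and negative $k$ gives those of $y_-$.

The Floer-theoretic results we quote are collected in Section~\ref{ss:quoted}.
One of them is half of the gluing theorem of \cite{HRW}, so the absence of
foliations is owed to that paper. This half is a qualitative obstruction and
gives no formula for any endpoint. We prove the other half along the way.

Several ingredients are borrowed. Ozsv\'ath and Szab\'o \cite{OS} treat rational
surgery by summing with the core of a lens space. J.~and S.~Rasmussen \cite{RR}
treat a union of two Floer simple manifolds as a surgery on a connected sum; theirs
is the work closest to ours. The reading of the mapping cone in
Proposition~\ref{prop:cone} follows \cite{JR,RR}. The operation $*$ below
corresponds to the merge operation of Hanselman and Watson \cite{HW}, and the
division into $m=0$, $m=1$, and $m\ge2$ has a counterpart for foliations in
\cite{BC2}. To our knowledge, the use of the growth function,
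Lemma~\ref{lem:replace}, and the counting rule are new.

\subsection{Organization}
Section~\ref{s:sums} describes graph manifolds as exteriors of connected sums.
Section~\ref{s:intervals} relates growth functions to L-space intervals, and
Section~\ref{s:proof} proves the two theorems. Section~\ref{s:obs} discusses
case (E) and the scope of the argument.

\section{Seifert fibered spaces and connected sums}\label{s:sums}

\subsection{Conventions}
Let $P$ be a sphere with holes labeled $0,\dots,n$, and let $\hat M=S^1\times P$.
On $\partial_i\hat M$, let $f$ be the fiber class and $h_i$ the class of the
oriented boundary circle $\partial_iP$, so that $\sum h_i=0$ in $H_1(\hat M)$.
The class $rf-sh_i$ has slope $r/s$. These are the conventions of \cite{R}.

A \emph{marked manifold} is a compact connected oriented three-manifold $M$ with
torus boundary, together with a basis $(f,h)$ of $H_1(\partial M)$. We fix the sign
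of $f\cdot h$ so that gluing $M$ to $\hat M$ by $(f,h)\mapsto(f,h_i)$ respects
orientations. Again $rf-sh$ has slope $r/s$. We write $M(t)$ for the filling of
slope $t$, and $K_M\subset M(\infty)$ for the core of the filling along $f$.
For $y\in\Q$, let $T_y$ be the solid torus marked so that its meridian has slope
$y$. A \emph{piece} is a marked manifold which is either some $T_y$ or boundary
incompressible.

\subsection{Sums}
Define $M_1*\dots*M_n$ by gluing each $M_i$ to $\partial_i\hat M$ as above and
marking the remaining boundary by $(f,-h_0)$. This operation is commutative and
associative, with identity $T_0$. We use three standard facts.

\smallskip
(S1) The knot $K_{M_1*M_2}$ is $K_{M_1}\#K_{M_2}\subset M_1(\infty)\#M_2(\infty)$.
The group $H_1(M_1*M_2)$ is obtained from $H_1(M_1)\oplus H_1(M_2)$ by identifying
the two classes $f$, and its class $h$ is the sum of the two classes $h$.

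\smallskip
(S2) Filling along $h_0$ caps off a hole of $P$. Hence $(M_1*M_2)(0)$ is the union
$M_1\cup M_2$ in which the slope $t$ on $\partial M_1$ meets the slope $-t$ on
$\partial M_2$. Every union along a torus has this form, with any prescribed slope
as $f$. In particular $M(t)=(M*T_{-t})(0)$ for $t\in\Q$.

\smallskip
(S3) A sum of pieces is a piece. Indeed, attaching the solid tori to $\hat M$ gives
a Seifert fibered space, which is either some $T_y$ or has incompressible boundary,
and gluing along incompressible tori preserves incompressibility.

\smallskip
If $\hat Y$ has orientable base, then $Y$ is the underlying manifold of
\[
W:=T_{\yd_1}*\dots*T_{\yd_{\nd}}*Y_1*\dots*Y_{\nG},
\qquad\text{with }\LL(Y_i)=\LL_i .
\]
Slopes on $\partial Y$ in the Introduction refer to $(f,h_0)$, so for $y\in\Q$,
\begin{equation}\label{eq:fill}
Y(y)=W(-y)=(W*T_y)(0).
\end{equation}

\section{L-space intervals}\label{s:intervals}

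\subsection{Results from Heegaard Floer homology}\label{ss:quoted}
We use coefficients in $\F=\Z/2$. For graph manifolds, integer coefficients give
the same L-spaces \cite{HRRW}. A knot $K$ in a rational homology sphere $Z$
satisfies $\dim\HFK(K)\ge|H_1(Z)|$, and is \emph{Floer simple} if equality holds.

\begin{theorem}[{\cite[Proposition 1.3, Theorem 1.6, and \S3]{RR}}]\label{thm:RR}
The set $\LL(M)$ is empty, a point, or of the form $[[a,b]]$. A slope lies in
$\LL^\circ(M)$ if and only if the core of the corresponding filling is a Floer
simple knot.
\end{theorem}

We call a marked manifold \emph{$f$-simple} if $K_M$ is Floer simple, or
equivalently, if $\infty\in\LL^\circ(M)$.

When $M(\infty)$ is a rational homology sphere, $\HFK(K_M)$ is graded by relative
$\mathrm{Spin}^c$ structures, which we identify with $H_1(M)$ by choosing an
origin. The orbits of translation by $f$ are infinite, and correspond to the
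$\mathrm{Spin}^c$ structures on $M(\infty)$. If $M$ is $f$-simple, each orbit
carries exactly one generator. We then define the \emph{height} $a(\xi)\in\Z$ of
$\xi\in H_1(M)$ by requiring that $\xi-a(\xi)f$ carry a generator. Thus
$a(\xi+f)=a(\xi)+1$.

\begin{theorem}[{\cite[\S\S5--7]{OS}; see also \cite[\S2]{RR}}]\label{thm:OS}
\leavevmode
\begin{enumerate}
\item For knots in rational homology spheres,
$\HFK(K_{M_1}\#K_{M_2})\cong\HFK(K_{M_1})\otimes\HFK(K_{M_2})$, with gradings
adding under $H_1(M_1)\oplus H_1(M_2)\to H_1(M_1*M_2)$.
\item If $M$ is a solid torus with $f=s>0$ in $H_1(M)\cong\Z$, then $\HFK(K_M)$ has
$s$ generators, in consecutive gradings.
\item Suppose $M$ is $f$-simple and $M(0)$ is a rational homology sphere. Then
$\widehat{HF}(M(0))$ is the homology of a complex with generators $A_\xi,B_\xi$ for
$\xi\in H_1(M)$, whose arrows are
\[
A_\xi\to B_\xi\ \text{ if }a(\xi)\ge0,\qquad
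A_\xi\to B_{\xi+h}\ \text{ if }a(\xi)\le0 .
\]
The orbits of $h$ correspond to the $\mathrm{Spin}^c$ structures on $M(0)$.
\end{enumerate}
\end{theorem}

Part (3) is the mapping cone formula for a knot with one generator in each
$\mathrm{Spin}^c$ structure. Orientation conventions may replace $h$ by $-h$ in
it, which has no effect on the count made below.

\begin{theorem}[{\cite[Theorem 1.14]{HRW}, ``only if'' part}]\label{thm:HRW}
Let $M_1$ and $M_2$ be boundary incompressible and glued along their boundary tori.
If some slope lies in neither $\LL^\circ(M_1)$ nor $\LL^\circ(M_2)$, then
$M_1\cup M_2$ is not an L-space.
\end{theorem}

\subsection{Growth functions}

\begin{definition}
The \emph{growth function} of an $f$-simple manifold $M$ is
\[
u_M(k):=\max_{\xi\in H_1(M)}\big(a(\xi+kh)-a(\xi)\big),\qquad k\in\Z .
\]
\end{definition}

The difference depends only on the orbit of $\xi$ under $f$, so the maximum exists.
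Clearly $u_M(k+k')\le u_M(k)+u_M(k')$. Let $\ell\in\Q$ be the slope of the rational
longitude, and choose $N>0$ with $N\ell\in\Z$ and $Nh=N\ell f$ in $H_1(M)$. Then
$a(\xi+Nh)=a(\xi)+N\ell$, and $Nu_M(k)\ge u_M(Nk)=N\ell k$. Therefore
\begin{equation}\label{eq:periodic}
u_M(k)-\ell k\ \text{ is periodic and nonnegative.}
\end{equation}

\begin{lemma}\label{lem:add}
The sum $M_1*M_2$ is $f$-simple if and only if $M_1$ and $M_2$ are, and then
$u_{M_1*M_2}=u_{M_1}+u_{M_2}$. Each $T_y$ is $f$-simple, with
$u_{T_y}(k)=\lceil yk\rceil$.
\end{lemma}

\begin{proof}
Both $\dim\HFK$ and $|H_1|$ multiply under connected sum, which gives the first
claim. By Theorem~\ref{thm:OS}(1), $a(\xi_1+\xi_2)=a_1(\xi_1)+a_2(\xi_2)$ for
$\xi_i\in H_1(M_i)$. Since the classes $h$ add and the $\xi_i$ vary independently,
the maxima add. For $T_{r/s}$ with $s>0$, we have $f=s$, $h=r$, and
$a(\xi)=\lfloor\xi/s\rfloor$. The largest value of
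$\lfloor(\xi+kr)/s\rfloor-\lfloor\xi/s\rfloor$ is $\lceil kr/s\rceil$.
\end{proof}

For a function $F$ on the nonzero integers, let $c(F)\in\{0,1,2\}$ be the number of
the following conditions which it satisfies:
\[
(+)\quad F(k)\le1\text{ for all }k>0,\qquad\qquad
(-)\quad F(k)\le1\text{ for all }k<0 .
\]

\begin{prop}\label{prop:cone}
If $M$ is $f$-simple, then $M(0)$ is an L-space if and only if $c(u_M)=1$.
\end{prop}

\begin{proof}
If $\ell=0$, then $M(0)$ is not a rational homology sphere, and $u_M$ is periodic,
so $c(u_M)\neq1$.

Suppose $\ell\ne0$. Fix $\xi$, and write $a_j,A_j,B_j$ for the height and generators
at $\xi+jh$. The complex for this orbit is the zigzag
$\cdots B_j\leftarrow A_j\rightarrow B_{j+1}\cdots$, with one arrow deleted at each
$j$ with $a_j\neq0$. As $|a_j|\to\infty$, it falls into finite paths, one for each
pair $i<j$ of consecutive indices with nonzero height. This path contains the odd
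number of generators $B_{i+1},A_{i+1},\dots,A_{j-1},B_j$, together with $A_i$ if
$a_i<0$ and $A_j$ if $a_j>0$. A path has homology of rank one if it has an odd
number of generators, and is otherwise acyclic. So the rank for the orbit is the
number of sign changes of $(a_j)$, ignoring zeros.

Say $\ell<0$, so that $(-)$ fails by \eqref{eq:periodic}. Each sequence $(a_j)$ runs
from $+\infty$ to $-\infty$. Thus $M(0)$ fails to be an L-space exactly when
$a(\xi)<0<a(\xi+kh)$ for some $\xi$ and some $k>0$. This forces $u_M(k)\ge2$.
Conversely, if $u_M(k)\ge2$, we obtain such a $\xi$ by translating a maximizer by a
multiple of $f$ until its height is $-1$. Hence $M(0)$ is an L-space if and only if
$(+)$ holds. For $\ell>0$, replace $j$ and $k$ by $-j$ and $-k$.
\end{proof}

\begin{cor}\label{cor:ends}
Let $M$ be an $f$-simple piece, and $u=u_M$. Then $\LL(M)=[[t_-,t_+]]$, where
\[
t_-=\sup_{k>0}\frac{u(k)-1}{k}\ \ge\ \ell\ \ge\ \inf_{k<0}\frac{u(k)-1}{k}=t_+ .
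\]
Both extrema are attained if $M$ is boundary incompressible, and neither is attained
if $M$ is a solid torus.
\end{cor}

\begin{proof}
Write $(u(k)-1)/k=\ell+(p(k)-1)/k$, where $p$ is the periodic function in
\eqref{eq:periodic}. If $p$ takes a value $\ge1$, both extrema are attained.
Otherwise $u(k)=\lceil\ell k\rceil$ for all $k$, as for a solid torus; then both
extrema equal $\ell$ and neither is attained. In either case $t_\pm$ are rational and
$t_-\ge\ell\ge t_+$.

For $t\in\Q$ we have $M(t)=(M*T_{-t})(0)$, and $M*T_{-t}$ has growth function
$u(k)-\lfloor tk\rfloor$. This is at most $1$ if and only if $u(k)-1\le tk$. So $(+)$
says $t\ge t_-$, and $(-)$ says $t\le t_+$. Since $\infty\in\LL(M)$,
Proposition~\ref{prop:cone} gives $\LL(M)=[[t_-,t_+]]$.

It remains to show that $M$ has compressible boundary if $u=u_{T_\ell}$. Let $E$ be a
trefoil exterior, so that $\LL(E)$ is a closed interval with the meridian as an
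endpoint \cite{OS}. Mark $E$ so that the meridian has slope $-\ell$. Twisting the
marking many times along the meridian, in the appropriate direction, preserves this
property and moves $f$ into $\LL^\circ(E)$. Now $M*E$ and $T_\ell*E$ have the same
growth function, and $(T_\ell*E)(0)=E(-\ell)=S^3$. So $M\cup E$ is an L-space by
Proposition~\ref{prop:cone}. But $\ell\notin\LL^\circ(M)$ and
$-\ell\notin\LL^\circ(E)$, so $\partial M$ compresses by Theorem~\ref{thm:HRW}.
\end{proof}

\subsection{Replacing a growth function by its endpoints}
The interval $\LL(M)$ does not determine $u_M$, but it retains all that
Proposition~\ref{prop:cone} needs.

\begin{definition}
Let $M$ be a piece, not necessarily $f$-simple, with $\LL(M)\cap\Q\neq\emptyset$.
If $M=T_y$, set $\ub_M(k):=\lceil yk\rceil$. Otherwise, let $t_-$ and $t_+$ be the
left and right endpoints of $\LL(M)$, and set
\[
\ub_M(k):=\begin{cases}\lfloor t_-k\rfloor+1&k>0,\\
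\lfloor t_+k\rfloor+1&k<0,\end{cases}
\]
with $\ub_M(k):=-\infty$ if the relevant endpoint is infinite.
\end{definition}

Like $u_M$, the function $\ub_M$ is subadditive on each of the two half-lines.

\begin{lemma}\label{lem:replace}
Let $M$ be an $f$-simple piece, and let
$w\colon\Z\setminus\{0\}\to\Z\cup\{-\infty\}$ be subadditive on each half-line.
Then $c(u_M+w)=c(\ub_M+w)$.
\end{lemma}

\begin{proof}
For a solid torus $u_M=\ub_M$, so let $M$ be boundary incompressible. We show that
$u+w$ satisfies $(+)$ if and only if $\ub+w$ does. The same argument applied to
$k\mapsto u(-k)$, with $-t_+$ in place of $t_-$, handles $(-)$.

Put $t=t_-$. By Corollary~\ref{cor:ends}, $u(k)\le tk+1$ for all $k>0$, so $u\le\ub$.
This gives one implication. The corollary also provides a least $q>0$ with
$u(q)=tq+1$. For $0<k<q$, subadditivity and the minimality of $q$ give
\[
u(k)\ \ge\ u(q)-u(q-k)\ >\ (tq+1)-\big(t(q-k)+1\big)\ =\ tk .
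\]
Hence $u=\ub$ on $\{1,\dots,q\}$. If $u+w$ satisfies $(+)$, then $F:=\ub+w$ is at most
$1$ on this set. Since $tq$ is an integer, $\ub(k+q)=\ub(k)+\ub(q)-1$, and therefore
\[
F(k+q)\ \le\ F(k)+F(q)-1\ \le\ F(k)\qquad\text{for all }k>0 .
\]
Thus $F$ satisfies $(+)$.
\end{proof}

\section{L-space intervals for graph manifolds}\label{s:proof}

\subsection{Statement of the criterion}
Both main theorems follow from a criterion which treats all pieces alike, including
the solid torus used for Dehn filling.

\begin{theorem}\label{thm:closed}
Let $M_1,\dots,M_n$ be pieces, exactly $m$ of which are not $f$-simple. Then
$X=(M_1*\dots*M_n)(0)$ is an L-space if and only if every $\LL(M_i)$ meets $\Q$ and
\[
c(\ub_{M_1}+\dots+\ub_{M_n})=m+1 .
\]
\end{theorem}

\subsection{Proof for $m=0$}
Each $\LL(M_i)$ contains a neighborhood of $\infty$, so it meets $\Q$. By
Lemma~\ref{lem:add} and Proposition~\ref{prop:cone}, $X$ is an L-space if and only if
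$c(\sum u_{M_i})=1$. By Lemma~\ref{lem:replace}, we may replace the $u_{M_i}$ by the
$\ub_{M_i}$ one at a time. \qed

\smallskip
This case already gives the converse of Theorem~\ref{thm:HRW}, first proved in
\cite{RR,HW}.

\begin{cor}\label{cor:glue}
If $M_1$ and $M_2$ are boundary incompressible and every slope lies in
$\LL^\circ(M_1)$ or $\LL^\circ(M_2)$, then $M_1\cup M_2$ is an L-space.
\end{cor}

\begin{proof}
The two interiors are open arcs with rational endpoints. They cover the circle, and
neither is the whole circle, so they share a rational slope. Take it as $f$ in (S2).
Both pieces are now $f$-simple, and the slopes outside $\LL^\circ(M_i)$ form a bounded
interval $[t_{i+},t_{i-}]$. By hypothesis, $[t_{1+},t_{1-}]$ is disjoint from
$[-t_{2-},-t_{2+}]$. So exactly one of $t_{1-}+t_{2-}<0$ and $t_{1+}+t_{2+}>0$ holds.
The first says that $\lfloor t_{1-}k\rfloor+\lfloor t_{2-}k\rfloor\le-1$ for all $k>0$,
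which is $(+)$ for $\ub_{M_1}+\ub_{M_2}$. Likewise the second is $(-)$. Now apply the
case $m=0$.
\end{proof}

\subsection{Proof for $m\ge1$}
Say $M_1$ is not $f$-simple, so that it is boundary incompressible. By (S2) and (S3),
$X=M_1\cup M'$ for the piece $M':=T_0*M_2*\dots*M_n$.

If $m\ge2$, then $M'$ is not $f$-simple either, by Lemma~\ref{lem:add}. It is therefore
boundary incompressible, and Theorem~\ref{thm:HRW}, applied to the slope $\infty$, shows
that $X$ is not an L-space. This is the assertion, since $c\le2$.

If $m=1$, then $M'$ is $f$-simple, with growth function $u'=\sum_{i\ge2}u_{M_i}$ and
endpoints $t'_+\le t'_-$. Viewed on $\partial M_1$, the slopes outside $\LL^\circ(M')$
form the interval $I=[-t'_-,-t'_+]\subset\Q$. If $M'$ is boundary incompressible, then
$X$ is an L-space if and only if $I\subset\LL^\circ(M_1)$, by Theorem~\ref{thm:HRW} and
Corollary~\ref{cor:glue}. If $M'$ is a solid torus, then $I$ consists of its meridian,
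and $X$ is an L-space if and only if $I\subset\LL(M_1)$. Both conditions require
$\LL(M_1)$ to meet $\Q$, so we assume that it does.

Let $t_-,t_+$ be the endpoints of $\LL(M_1)$, reading an infinite $t_\pm$ as
$\pm\infty$. Since $\infty\notin\LL^\circ(M_1)$, we have
\[
\LL(M_1)\cap\Q=\{t\in\Q: t_-\le t\le t_+\},\qquad
\LL^\circ(M_1)=\{t\in\Q:t_-<t<t_+\}.
\]
The condition at the left end of $I$ is thus $t_-<-t'_-$ if $M'$ is boundary
incompressible, and $t_-\le-t'_-$ if $M'$ is a solid torus. By
Corollary~\ref{cor:ends}, $-t'_-=\inf_{k>0}(1-u'(k))/k$, and this infimum is attained in
the first case but not in the second. In both cases, then, the condition reads
\[
t_-k<1-u'(k)\quad\text{for all }k>0 ,
\]
which is $(+)$ for $\ub_{M_1}+u'$. In the same way, the condition at the right end reads
$t_+k<1-u'(k)$ for all $k<0$, which is $(-)$. So $X$ is an L-space if and only if
$c(\ub_{M_1}+u')=2$. Lemma~\ref{lem:replace} replaces each summand $u_{M_i}$ of $u'$ by
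$\ub_{M_i}$. \qed

\subsection{Proof of Theorem~\ref{thm:count}}
Suppose the base is orientable. By (S1), $Y(\infty)$ is a connected sum of lens spaces
and the $Y_i(\infty)$, which proves (1).

For (2), apply Theorem~\ref{thm:closed} to \eqref{eq:fill}. We may assume that every
$\LL_i$ meets $\Q$. Let $G$ be the sum of the functions $\ub$ over the summands of $W$.
Using $\lceil-x\rceil=-\lfloor x\rfloor$, the expressions in the Introduction become
\[
y_+=\inf_{k>0}\frac{1-G(k)}{k},\qquad y_-=\sup_{k<0}\frac{1-G(k)}{k}.
\]
Now $\lceil yk\rceil+G(k)\le1$ if and only if $yk\le1-G(k)$. So for the function
$\ub_{T_y}+G$, condition $(+)$ says $y\le y_+$ and condition $(-)$ says $y\ge y_-$.
This proves (2).

When finite, these extrema are attained, as the notation of the Introduction
presupposes. For $\nG=0$ this is Corollary~\ref{cor:ends}, since $G=u_W$. For $\nG\ge1$,
on either half-line $G$ is a linear function plus a periodic one, and the periodic part
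takes the value $\nG\ge1$ at a common denominator of the data. The extremum therefore
occurs within the first period.

Now suppose the base is non-orientable. Remove from it a M\"obius band without cone
points, leaving a planar base. Over the band lies the twisted $I$-bundle $N$ over the
Klein bottle, which we treat as one more daughter. It is boundary incompressible, and
its rational longitude is the fiber. With a different marking, $N$ is
$T_{1/2}*T_{-1/2}$, whose growth function takes only the values $0$ and $1$. By
Corollary~\ref{cor:ends}, $\LL(N)$ consists of all slopes but the rational longitude.
The new daughter thus has interval $[[\infty,\infty]]=\Q$. It excludes the slope
$\infty$, makes both inequalities in (2) true, and raises $m$ by one. The argument above
did not use minimality of the decomposition, so it gives $\LL(Y)=\Q$ if the original $m$
is zero, and $\LL(Y)=\emptyset$ otherwise. \qed

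\subsection{Proof of Theorem~\ref{thm:main}}
Theorem~\ref{thm:count} shows that every $\LL_i$ is nonempty, and settles the
non-orientable case. Let the base be orientable.

If $m=0$, then $y_{i+}\le y_{i-}$ are finite for all $i$. Letting $k\to\infty$ in the
definitions gives $y_+\le y_-$. The set $\LL(Y)$ consists of $\infty$ and the rational
$y$ satisfying exactly one of $y\ge y_-$ and $y\le y_+$. This set is $[[y_-,y_+]]$.

Next suppose that $m=1$, and that the one $\LL_j$ with $\infty\notin\LL_j^\circ$ meets
$\Q$. The rational slopes in $\LL(Y)$ are those satisfying both inequalities. Moreover,
$y_\pm$ is infinite if and only if $y_{j\mp}$ is, and $\infty\in\LL_j$ if and only if
exactly one of $y_{j\pm}$ is infinite. Hence $\infty\in\LL(Y)$ if and only if exactly one
of $y_\pm$ is infinite. As $\LL(Y)$ is nonempty, it is $\{y_-\}=\{y_+\}$ when
$y_-=y_+\in\Q$, and $[[y_-,y_+]]$ otherwise.

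In all remaining cases, which include (E), $\LL(Y)$ contains no rational slope. So
$\LL(Y)=\{\infty\}$, and every $\LL_i$ contains $\infty$. If some $\LL_i$ is
$\{\infty\}$, then $y_-=y_+=\infty$. If not, then $m\ge2$, so at least two of the $\LL_i$
have $\infty$ as an endpoint. Then either $y_-=y_+=\infty$ or we are in case (E). \qed

\section{Observations}\label{s:obs}

\subsection{The exceptional case}\label{ss:granny}
Let $Y$ be the exterior of the connected sum of two trefoils of the same chirality.
Then $\hat Y$ is the product of $S^1$ with a pair of pants, and for one of the two
chiralities, $\LL_1=\LL_2=[[1,\infty]]$. This gives $y_-=\infty$ and
$y_+=\min_{k>0}(-2-1/k)=-3$. The Alexander polynomial $(t-1+t^{-1})^2$ has a coefficient
equal to $3$, so the knot has no nontrivial L-space surgery \cite{OSlens,OS}. Thus
$\LL(Y)=\{\infty\}$, which is neither $[[y_-,y_+]]$ nor $\{y_+\}$.

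Condition (\textsc{fs3}) of \cite[Proposition 4.7]{R} would make this manifold Floer
simple. The discrepancy arises in case (b) of the proof of \cite[Proposition 4.8]{R},
where the slope $\infty$ is interior to neither of the two intervals being glued.

\subsection{Seifert fibered spaces and arbitrary daughters}
For $\nG=0$, the proof recovers the classification of Seifert fibered L-spaces over $S^2$
from Lemma~\ref{lem:add} and Proposition~\ref{prop:cone} alone. At the other extreme, we
never used that the daughters are graph manifolds. With coefficients in $\F$,
Theorems~\ref{thm:main} and~\ref{thm:count} therefore hold for arbitrary boundary
incompressible $Y_i$. This includes the extension to Floer simple daughters in
\cite[Proposition 1.7]{R}, with the same correction.

\end{document}
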